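\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\mult}{\operatorname{mult}}

\title{Effective 2-cycles on line blowups of projective spaces, by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Cones of effective cycles of intermediate dimension are known for few varieties. The basic examples are due to Coskun--Lesieutre--Ottem \cite{CLO}, who studied when these cones on point blowups of $\PP^n$ are spanned by linear subspaces. Related questions have since been treated by Gould--Liu \cite{GL} for blowups along rational curves, and by Bini--Ugaglia \cite{BU} for point blowups of $(\PP^1)^n$ and $\PP^4$.

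Pintye and Prendergast-Smith \cite{PP} considered the blowup $X^n_r$ of $\PP^n$ along $r$ general lines. Their main result is that the cone of effective 2-cycles on $X^4_r$ is linearly generated exactly when $r\leq 4$, and that on $X^5_r$ it is linearly generated when $r \leq 5$ \cite[Theorems 3.2 and 4.1]{PP}. Their proof, the only one we know of, finds the generators of the dual of the linear cone by computer and then shows that each is nef. This takes a study of Schubert varieties and of families of singular quadrics, the cones of three auxiliary blowups, and computer checks of an irreducibility statement and a base locus.

In this paper we give a short proof by hand. The main observation is that the multiplicity of a surface along a line does not drop under projection. Projecting from one of the given lines, or from a well-chosen point on it, therefore reduces bounds on these multiplicities to B\'ezout's theorem for a line and a surface in $\PP^3$. In $\PP^4$ nothing more is needed: one formula then writes the class of a surface as a sum of linear classes (Theorem \ref{thm-P4}). In $\PP^5$ we also use the quadrics through the five lines, and Hall's marriage theorem replaces the formula (Theorem \ref{thm-P5}). No dual cone is computed.

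The table shows the values of $r$ for which linear generation of 2-cycles holds ($\checkmark$) or fails ($\times$). The last entry is marked as unknown in \cite{PP}. We supply it in Section \ref{sect-complements}, on which the main proofs do not depend.
\[
\begin{array}{c||c|c|c}
 n\ \backslash\ r & \leq 4 & 5 & \geq 6\\ \hline\hline
 4 & \checkmark & \times & \times\\
 5 & \checkmark & \checkmark & \times
\end{array}
\]

Several ingredients come from earlier work. The plan of bounding multiplicities and then decomposing a class combinatorially is that of \cite{CLO}, as is the device of intersecting a nef divisor with an effective one. The statements of Theorem \ref{thm-degree} and Lemma \ref{lemma-quadrics}, the use of the square of the quadric class, and the two non-linear examples on $X^4_5$ and $X^5_4$ are from \cite{PP}. That paper also uses projections, to count linear spaces through a point of the surface. Lowering the degree of a surface by projecting from a multiple point is classical, and so is the method of Lemma \ref{lemma-quadrics}: find a reducible quadric in a hyperplane and lift it.

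\section{Preliminaries}

The ground field is algebraically closed of characteristic zero, and $n$ is 4 or 5.

\subsection{General lines}

The lines $L_1,\ldots,L_r\subset\PP^n$ are pairwise disjoint, and we write $A_{ij}$ for the 3-space $\Span(L_i,L_j)$. For the main theorems, ``general'' need only mean the following.
\begin{enumerate}
\item[(G1)] No hyperplane contains three of the lines. For $n=5$ this says that any three are linearly independent.
\item[(G2)] If $n=4$, a plane containing one of the lines meets at most two others.
\item[(G3)] If $n=5$, no plane meets five of the lines.
\item[(G4)] If $n=r=5$, projection from some point of $L_5$ takes $L_1,\ldots,L_4$ to disjoint lines in $\PP^4$ satisfying (G1) and (G2).
\end{enumerate}
Each condition holds on a dense open set of configurations. This is clear for (G1). For (G2), projection from one line takes the others to general lines in $\PP^2$, no three of which are concurrent. For (G3), planes in $\PP^5$ depend on 9 parameters, and it is 2 conditions for a line to meet a given plane. For (G4), general lines in $\PP^5$ project from a fixed point to general lines in $\PP^4$.

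\subsection{Intersection theory}

Let $H$ be the pullback to $X^n_r$ of the hyperplane class and $E_i$ the exceptional divisor over $L_i$. The system $|H-E_i|$ defines the projection $X^n_r\to\PP^{n-2}$ from $L_i$. We have $E_i\cong\PP^1\times\PP^{n-2}$, and $H$ and $H-E_i$ restrict to the hyperplane classes of the two factors. Hence the class
\[
Q=2H-\sum_i E_i
\]
is very ample on each $E_i$.

The classes $H^2$, $HE_i$ and $E_i^2$ span the codimension 2 classes on $X^n_r$ \cite[Proposition 6.7]{Fulton}. So the numerical class of a 2-cycle $\alpha$ is determined by the numbers
\[
d=H^2\cdot\alpha,\qquad m_i=HE_i\cdot\alpha,\qquad u_i=(H-E_i)^2\cdot\alpha .
\]
We put $M=\sum_i m_i$ and $U=\sum_i u_i$. Since $E_i^2\cdot\alpha=u_i-d+2m_i$ and $E_iE_j=0$ for $i\neq j$, we have
\begin{align}
(H-E_i)E_i\cdot\alpha&=d-m_i-u_i, \label{eq-E}\\
Q(H-E_i-E_j)\cdot\alpha&=u_i+u_j-M \qquad (i\neq j), \label{eq-QA}\\
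Q^2\cdot\alpha&=U-(r-4)d-2M. \label{eq-QQ}
\end{align}

These numbers have a geometric meaning. Let $S\subset\PP^n$ be an irreducible surface and $\Lambda$ a point or a line. Projection from $\Lambda$ is a morphism $f$ on the blowup $\widehat S$ of $S$ along $S\cap\Lambda$, and we define the effective 2-cycle
\[
S_\Lambda=f_*[\widehat S].
\]
It is zero if the image of $f$ is not a surface. For a point $p$ we have $\deg S_p=\deg S-\mult_pS$, and for the proper transform $\widetilde S$ of $S$ on $X^n_r$ we have
\[
d=\deg S,\qquad m_i=\mult_{L_i}S,\qquad u_i=\deg S_{L_i}.
\]
Both statements follow from the projection formula and \cite[Section 4.3]{Fulton}. Here the multiplicity along a line is the multiplicity at its general point, which is at most the multiplicity at any of its points; it is extended linearly to cycles. In particular $d$, $m_i$ and $u_i$ are non-negative integers for $\widetilde S$.

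\subsection{Cones of cycles} \label{sect-cones}

We write $\Eff_k(X^n_r)$ for the closed convex cone spanned by numerical classes of $k$-dimensional subvarieties. A subvariety is \emph{linear} if it is the proper transform of a linear subspace of $\PP^n$, or a product of linear subspaces in some $E_i\cong\PP^1\times\PP^{n-2}$. The cone is \emph{linearly generated} if it is spanned by classes of linear subvarieties. The linear surfaces are as follows.
\begin{itemize}
\item A plane has $d=1$. It has $m_i=1$ if it contains $L_i$, and $u_i=1$ if it misses $L_i$. All its other numbers are zero.
\item The class $F_i$ of $\{\text{point}\}\times\PP^2\subset E_i$ has $u_i=1$ and all other numbers zero.
\item The class $B_i$ of $\PP^1\times\PP^1\subset E_i$ has $m_i=-1$ and all other numbers zero.
\end{itemize}
These finitely many classes span a closed cone, and the class of any surface in $E_i$ is a non-negative combination of $F_i$ and $B_i$. To prove linear generation we therefore need only decompose $[\widetilde S]$ for irreducible surfaces $S\subset\PP^n$.

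Pushforward along $X^n_{r+1}\to X^n_r$ is surjective on effective classes, and takes linear classes to linear classes or zero. So linear generation for $r+1$ lines implies it for $r$ lines.

\section{Projections and codimension 2 linear spaces}

In this section we bound the multiplicities $m_i$ of an irreducible surface $S\subset\PP^n$. All the bounds come from the following lemma.

\begin{lemma} \label{lemma-projection}
Let $\Lambda$ be a point or a line, let $L$ be a line disjoint from $\Lambda$, and let $l$ be its image under projection from $\Lambda$. If $S\not\subset\Span(\Lambda,L)$, then $\mult_l S_\Lambda\geq\mult_L S$.
\end{lemma}
\begin{proof}
We may assume $L\subset S$. Then $S'=f(\widehat S)$ is irreducible and strictly contains $l$, so it is a surface, and only finitely many fibres of $f$ are infinite. Let $x\in L$ be general, so that $y=f(x)$ is a general point of $l$ and has finite fibre. A proper generically finite surjection of varieties satisfies $f_*s(f^{-1}(y),\widehat S)=\deg(f)\,s(y,S')$, where $s$ is the Segre class \cite[Proposition 4.2(a)]{Fulton}. In terms of Samuel multiplicities this reads
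\[
\deg(f)\,\mult_yS'=\sum_{z\in f^{-1}(y)}e(\mathfrak m_y\mathcal O_{\widehat S,z}).
\]
The left side is $\mult_lS_\Lambda$. Since $\mathfrak m_y\mathcal O_{S,x}\subset\mathfrak m_x$, the term with $z=x$ is at least $e(\mathfrak m_x)=\mult_LS$.
\end{proof}

We combine this with B\'ezout's theorem in the following form. If $Z$ is an effective divisor in $\PP^3$, and some line not contained in its support meets lines $l_1,\ldots,l_k$ at $k$ distinct points, then
\begin{equation} \label{eq-bezout}
\mult_{l_1}Z+\cdots+\mult_{l_k}Z\leq\deg Z.
\end{equation}
This always applies to one line or to two skew lines, since their transversals cover $\PP^3$.

\begin{corollary} \label{cor-u}
Let $i,j,k$ denote distinct indices.
\begin{enumerate}
\item[(a)] If $n=4$ and $S\not\subset A_{ij}$, then $u_i\geq m_j$.
\item[(b)] If $n=5$ and $S$ lies in neither $A_{ij}$ nor $A_{ik}$, then $u_i\geq m_j+m_k$.
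\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lemma-projection} with $\Lambda=L_i$. In (a), the cycle $S_{L_i}$ is $u_i[\PP^2]$, whose multiplicity along any line is $u_i$. In (b), it is a divisor of degree $u_i$ in $\PP^3$. The images of $L_j$ and $L_k$ are skew by (G1), so \eqref{eq-bezout} applies.
\end{proof}

The next result amounts to the nefness of $H^2-\sum_iHE_i$, the class of a codimension 2 linear space meeting all the lines \cite[Theorems 2.3 and 2.4]{PP}. The idea is to project from a point of one line chosen so that two of the others become coplanar.

\begin{theorem} \label{thm-degree}
If $r=n$, then $M\leq d$ for every irreducible surface $S\subset\PP^n$.
\end{theorem}
\begin{proof}
Let $n=4$. If $S$ lies in a hyperplane, it contains at most two of the lines, and we apply \eqref{eq-bezout} in that hyperplane. So assume that $S$ spans $\PP^4$.

Let $p=L_4\cap A_{12}$ and $p'=L_3\cap A_{12}$, and project from $p$. The hyperplane $A_{12}$ maps to a plane $\Pi$, which is not a component of $S_p$. The lines $L_1,L_2,L_3$ map to distinct lines $l_1,l_2,l_3$, of which the first two lie in $\Pi$, and $p'$ maps to a point $q\in l_3\cap\Pi$. If $q$ were on $l_1$, the plane $\Span(L_1,p)\subset A_{12}$ would meet $L_2$, $L_3$ and $L_4$, against (G2). Likewise $q\notin l_2$. So a general line in $\Pi$ through $q$ meets $l_1,l_2,l_3$ at distinct points, and is not contained in the support of $S_p$. Lemma \ref{lemma-projection} and \eqref{eq-bezout} give
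\[
m_1+m_2+m_3\leq\deg S_p=d-\mult_pS\leq d-m_4 .
\]

Let $n=5$. A plane contains at most one of the lines, so assume that $S$ is not a plane. Project from a point $p\in L_5$ as in (G4). Lemma \ref{lemma-projection} and the case $n=4$ give $m_1+\cdots+m_4\leq\deg S_p\leq d-m_5$.
\end{proof}

\section{\texorpdfstring{2-cycles on $X^4_r$}{2-cycles in dimension 4}}

We can now write down the decomposition of a surface in $\PP^4$.

\begin{theorem} \label{thm-P4}
The cone $\Eff_2(X^4_r)$ is linearly generated for $r\leq4$, and for no larger $r$.
\end{theorem}
\begin{proof}
By Section \ref{sect-cones}, only $r=4$ and $r=5$ need be considered.

Let $r=4$, and let $S\subset\PP^4$ be an irreducible surface other than a plane. It lies in at most one of the six hyperplanes $A_{ij}$, so after renumbering it lies in neither $A_{12}$ nor $A_{34}$. Let $i\mapsto i'$ be the permutation $(12)(34)$. Define planes
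\[
P_0=A_{12}\cap A_{34},\qquad P_i=A_{ij}\cap A_{ik}\quad\text{where }\{i,i',j,k\}=\{1,2,3,4\}.
\]
A plane and a line in a 3-space always meet. So $P_0$ meets all four lines, and it contains none by (G1). The plane $P_i$ contains $L_i$ and meets $L_j$ and $L_k$, so it misses $L_{i'}$ by (G2). Comparing the numbers $d$, $m_i$, $u_i$ of the two sides, we obtain
\[
[\widetilde S]=(d-M)[\widetilde P_0]+\sum_{i=1}^4m_i[\widetilde P_i]+\sum_{i=1}^4(u_i-m_{i'})F_i .
\]
The coefficients are non-negative by Theorem \ref{thm-degree} and Corollary \ref{cor-u}(a).

Let $r=5$. A plane containing one of the lines misses at least two by (G2), so every linear class satisfies $U\geq2M$. Following \cite{PP}, take a quadric surface $T\subset A_{12}$ containing $L_1$, $L_2$ and the points $p_j=L_j\cap A_{12}$ for $j=3,4,5$; these are 9 linear conditions on 10 coefficients. If $T$ were a union of two planes, one of them would contain $L_1$ or $L_2$ and two of the $p_j$, and so would violate (G2). Thus $T$ is irreducible, and it is smooth because it contains skew lines. Hence $M=2$. Projection from $L_1$ or $L_2$ maps $A_{12}$ to a line, so $u_1=u_2=0$. For $j\geq 3$, projection from $L_j$ restricts on $A_{12}$ to projection from $p_j$, so $u_j=1$. Therefore $U=3<2M$, and $[\widetilde T]$ is outside the cone of linear classes.
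\end{proof}

\section{\texorpdfstring{2-cycles on $X^5_r$ for $r\leq5$}{2-cycles in dimension 5}}

In $\PP^5$ we need one more geometric fact, which was checked by computer in \cite{PP}.

\begin{lemma} \label{lemma-quadrics}
The divisor class $Q$ is nef on $X^5_5$.
\end{lemma}
\begin{proof}
Since $Q$ is ample on each $E_i$, it suffices to find, for each point $x\notin\bigcup_iL_i$, a quadric containing the five lines but not $x$.

Choose a hyperplane $A=\{a=0\}$ containing $L_1$, $L_2$ and $x$. By (G1) it meets $L_3,L_4,L_5$ in single points $p_3,p_4,p_5$, which span a plane. By (G3) this plane misses $L_1$ or $L_2$, say $L_1$. Then $L_1,p_3,p_4,p_5$ span $A$. For $j=3,4,5$, let $\lambda_j$ be a non-zero linear form on $A$ vanishing on $L_1$ and at the two points $p_k$ with $k\neq j$.

We claim that $\lambda_j(x)\neq0$ and $x\notin\Span(L_2,p_j)$ for some $j$. At least one $\lambda_j(x)$ is non-zero, since $x\notin L_1$. If exactly one is, then $x\in\Span(L_1,p_j)$, and by (G1) this plane meets $\Span(L_2,p_j)$ only in $p_j\neq x$. If at least two are, the claim holds because by (G1) any two of the planes $\Span(L_2,p_j)$ meet only in $L_2$.

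For such a $j$, choose a linear form $\mu$ on $A$ vanishing on $\Span(L_2,p_j)$ but not at $x$, and extend $\lambda_j\mu$ to a quadratic form $q$ on $\PP^5$. Then $q$ vanishes on $L_1,L_2,p_3,p_4,p_5$, but not at $x$. For $k=3,4,5$ we can thus write $q|_{L_k}=a\ell_k$ with $\ell_k$ a linear form on $L_k$. These three lines are independent, so the $\ell_k$ are the restrictions of one linear form $\ell$ on $\PP^5$. The quadric $q-a\ell=0$ has the required properties.
\end{proof}

\begin{theorem} \label{thm-P5}
If $r\leq5$, then $\Eff_2(X^5_r)$ is linearly generated.
\end{theorem}
\begin{proof}
We may take $r=5$. We use two kinds of planes.
\begin{itemize}
\item For $i\neq j$, let $P_{ij}$ be spanned by $L_i$ and a point of $L_j$. It misses the other three lines by (G1).
\item Let $R_k$ be a plane meeting the four lines other than $L_k$. It exists because three of these lines span $\PP^5$, so a point of the fourth lies in the span of three points, one on each. It contains none of the lines by (G1), and misses $L_k$ by (G3).
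\end{itemize}

Let $S\subset\PP^5$ be an irreducible surface, and put $e=d-M$. Then
\begin{equation} \label{eq-three}
e\geq0,\qquad d-m_k-u_k\geq0,\qquad U\geq d+2M .
\end{equation}
The first inequality is Theorem \ref{thm-degree}. The second follows from \eqref{eq-E}, since $H-E_k$ is nef and $\widetilde S\not\subset E_k$. The third follows from \eqref{eq-QQ} and Lemma \ref{lemma-quadrics}, since the square of a nef divisor is non-negative on any surface by Kleiman's theorem \cite[Theorem 1.4.9]{Laz}.

We will subtract from $[\widetilde S]$ a sum of $M$ planes $P_{ij}$, of which $m_i$ contain $L_i$ and at most $u_k$ miss $L_k$. For this, at least
\[
t_k=M-m_k-u_k
\]
of them must have second index $k$. Put $I=\{k: t_k>0\}$.

\medskip\noindent
\emph{Step 1: $\sum_{k\in I}t_k\leq M$.} This is clear if $|I|\leq1$. If $|I|\geq4$, note that $t_k+e=d-m_k-u_k$. So \eqref{eq-three} gives
\[
\sum_{k\in I}t_k+4e\leq\sum_{k=1}^5(t_k+e)=5d-M-U\leq M+4e .
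\]

Suppose next that $S$ lies in some $A_{ij}$, say $A_{12}$. Then $S$ misses $L_k$ for $k\geq3$, so $t_k=M-d\leq0$ for these $k$, and $\sum_{k\in I}t_k\leq(M-m_1)+(M-m_2)=M$.

In the remaining case $S$ lies in no $A_{ij}$, and after renumbering $I=\{1,2\}$ or $\{1,2,3\}$. Some hyperplane through $A_{12}$ does not contain $S$, so $(H-E_1-E_2)\cdot\widetilde S$ is effective. As $Q$ is nef, \eqref{eq-QA} gives $u_1+u_2\geq M$. Also $u_3\geq m_4+m_5$ by Corollary \ref{cor-u}(b). These two inequalities say
\[
t_1+t_2\leq M-m_1-m_2,\qquad t_3\leq m_1+m_2,
\]
which completes Step 1.

\medskip\noindent
\emph{Step 2: choosing the planes $P_{ij}$.} Form a bipartite graph with $t_k$ left vertices labelled $k$ for each $k\in I$, and $m_i$ right vertices labelled $i$ for each $i$. Join a left and a right vertex when their labels differ. A set of left vertices with the single label $k$ has $M-m_k\geq t_k$ neighbours. A set with two or more labels has $M\geq\sum_{k\in I}t_k$ neighbours. So every set of left vertices has at least as many neighbours as elements, and by Hall's theorem \cite{Hall} there is a matching covering the left vertices.

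For each right vertex, labelled $i$ say, take $P_{ik}$ if it is matched to a vertex labelled $k$, and any $P_{ij}$ if it is unmatched. Let $\beta$ be the sum of the classes of these $M$ planes. Then
\[
d(\beta)=M,\qquad m_i(\beta)=m_i,\qquad u_k(\beta)\leq M-m_k-t_k=u_k,\qquad U(\beta)=3M .
\]

\medskip\noindent
\emph{Step 3: the remainder.} The non-negative integers $w_k=u_k-u_k(\beta)$ have sum $U-3M$, and $U-3M\geq e\geq0$ by \eqref{eq-three}. Choose integers $0\leq y_k\leq w_k$ with sum $e$. Comparing $d$, $m_i$, $u_i$ once more, we get
\[
[\widetilde S]=\beta+\sum_{k=1}^5y_k[\widetilde R_k]+\sum_{k=1}^5(w_k-y_k)F_k . \qedhere
\]
\end{proof}

\section{\texorpdfstring{Failure of linear generation on $X^5_r$}{Failure of linear generation in dimension 5}} \label{sect-complements}

We finish with two complements. The first shows that Theorem \ref{thm-P5} is sharp, using the intersection of the three quadrics through six general lines.

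\begin{proposition}
If $r\geq6$, then $\Eff_2(X^5_r)$ is not linearly generated.
\end{proposition}
\begin{proof}
We may take $r=6$. Every plane misses at least two of the lines by (G3), and a plane containing one of them misses at least four by (G1). So \eqref{eq-QQ} shows that $Q^2$ is non-negative on all linear classes. On the other hand $Q^4H=16-6$ and $Q^4E_i=4$, so $Q^2\cdot Q^3=20-24<0$. It remains to show that $Q^3$ is effective.

We first check that the quadrics through six general lines have a base locus of dimension 2. Take a basis $e_i$ and dual coordinates $x_i$ indexed by $\ZZ/6$, and consider the special lines
\[
L_i=\Span(e_{i-1}+e_i,\ e_i+2e_{i+1}).
\]
If a quadratic form $q$ vanishes on them, then $q(e_i+te_{i+1})=q(e_{i+1})(t-1)(t-2)$. Thus $q(e_i)=2q(e_{i+1})$ for all $i$, which forces $q(e_i)=0$, and so $q$ vanishes on each line $\Span(e_i,e_{i+1})$. It then vanishes on three distinct lines in each plane $\Span(e_{i-1},e_i,e_{i+1})$, hence on the whole plane. So the forms vanishing on the $L_i$ are exactly the combinations of $x_0x_3$, $x_1x_4$, $x_2x_5$, and their base locus has dimension 2. Since $3=21-18$ is the least possible dimension, these spaces of forms make up a vector bundle near this point of $\GG(1,5)^6$. Semicontinuity of fibre dimension gives the assertion for general lines.

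Now let $V\subset X^5_6$ be irreducible of dimension at least 3. Either $V$ lies in some $E_i$, where $Q$ is very ample, or by the above some member of $|Q|$ does not contain $V$. In both cases $Q\cdot[V]$ is effective. Applying this three times, starting from $X^5_6$, shows that $Q^3$ is effective.
\end{proof}

\subsection*{\texorpdfstring{3-cycles on $X^5_r$}{3-cycles}}

The second complement is \cite[Proposition 4.2]{PP}. We use the example given there, and make the violated inequality explicit.

\begin{proposition}
If $r\geq4$, then $\Eff_3(X^5_r)$ is not linearly generated.
\end{proposition}
\begin{proof}
Take $r=4$. For a 3-cycle $\alpha$ put $d=H^3\cdot\alpha$, $m_i=HE_i(H-E_i)\cdot\alpha$ and $u_i=(H-E_i)^3\cdot\alpha$, with sums $M$ and $U$. For a proper transform these are again the degree, the multiplicity along $L_i$, and the degree of the projection from $L_i$. A 3-space contains at most two of the lines, and if it contains two it misses the other two. The linear threefolds in $E_i$ have $(d,M,U)=(0,0,1)$ or $(0,-1,0)$. So all linear classes satisfy $U\geq2(M-d)$.

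By (G1), the underlying vector space of $\PP^5$ is the direct sum of those of $L_1,L_2,L_3$, and that of $L_4$ maps isomorphically to each summand. Hence the four lines are fibres $\PP^1\times\{\text{point}\}$ of a Segre threefold $\PP^1\times\PP^2\subset\PP^5$. It has $d=3$ and $M=4$. Projection from each $L_i$ maps it to the surface $\PP^1\times\PP^1$, so $U=0<2(M-d)$.
\end{proof}

\end{document}
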